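\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cz}{\overline{\mathbb C}\setminus\{0\}}

\title{A Short Proof of the Soft Edge Asymptotics\\ for $q$-Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ismail and Li proved that two classes of polynomials with exponentially growing recurrence coefficients converge to the Ramanujan function $A_q$ when they are rescaled near the largest zero. We obtain both theorems from one elementary induction, applied to the difference between the polynomial and its limit. The proof needs neither normal families nor a study of individual coefficients, and it also gives the rate of convergence.
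\end{abstract}

\section{Introduction}

Ismail~\cite{Ism} found that the behavior of the $q^{-1}$-Hermite, $q$-Laguerre and Stieltjes--Wigert polynomials near their largest zeros, the soft edge, is described by the Ramanujan function $A_q$. In the bulk one meets theta functions instead, as Ismail and Zhang~\cite{IZ} showed. Global asymptotics of the Stieltjes--Wigert polynomials are given in \cite{LW}, and the passage from $A_q$ to the Airy function as $q\to1$ is studied in \cite{LW,Li}. All these results concern explicitly known functions.

Ismail and Li~\cite{IL} showed that the soft edge limit depends only on the leading behavior of the recurrence coefficients. The proof of their main theorem first bounds the rescaled polynomials outside the unit disk, and then carries the bound toward the origin to obtain a normal family. Next, an induction on $k$ shows that the $k$th coefficients form a Cauchy sequence. A subsequence argument then gives convergence, and the limit is identified by solving a $q$-difference equation. For their second theorem they also construct an auxiliary majorant, using generating functions and Darboux's method. We know of no other published proof of these theorems. Related ground is covered by \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS1,SS2}, who expand tridiagonal determinants in a multiple series, prove that the series is continuous on $\ell^2$, and evaluate it on geometric sequences, where $A_q$ appears. We shall not need such expansions.

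The base $q\in(0,1)$ is fixed from now on, and $(q;q)_n=\prod_{j=1}^n(1-q^j)$ for $0\le n\le\infty$. The Ramanujan function is the entire function
\[
A_q(u)=\sum_{k=0}^\infty\frac{q^{k^2}(-u)^k}{(q;q)_k}.
\]
Since $A_q(u)-A_q(qu)=\sum_{k\ge1}q^{k^2}(-u)^k/(q;q)_{k-1}$, a shift of the index gives
\begin{equation}\label{Aq}
A_q(u)=A_q(qu)-quA_q(q^2u),\qquad A_q(0)=1.
\end{equation}

The first class treated in \cite{IL} is modeled on the $q^{-1}$-Hermite polynomials, which are the case $c_n=1-q^n$ of
\begin{equation}\label{pn}
2xp_n(x)=p_{n+1}(x)+q^{-n}c_np_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1.
\end{equation}
The soft edge scaling is
\begin{equation}\label{scale}
s_n(t)=q^{n^2/2}t^{-n}p_n(x_n(t)),\qquad
x_n(t)=\tfrac12\bigl(q^{-n/2}t-q^{n/2}/t\bigr).
\end{equation}
If $c_n\to1$, then in the variable $u=1/t^2$ the recurrence for $s_n$ is a perturbation of \eqref{Aq}.

Our aim is to turn this remark directly into a proof. The error $s_n-A_q$ vanishes at $u=0$, so it may be divided by $u$. After this division, each dilation $u\mapsto qu$ in the recurrence produces a factor $q$. The remaining coefficients contribute at most a factor $1+C|u|$, which a weight $e^{\lambda|u|}$ absorbs. One induction then shows that the error tends to zero, on disks of any size.

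The scalings and the limiting equations are those of \cite{IL}. That paper also proves a majorant by induction on $n$, although for the polynomials themselves and not for the error. The other devices we use are classical. Dividing by a power of the variable to gain a contraction is standard for iterative functional equations, see \cite{KCG}. Exponential weights go back to Bielecki~\cite{Bie}, and the recursion \eqref{eps} below is the one in Ostrowski's theorem on perturbed contractions~\cite{Ost}. No result from these sources is assumed in our proofs.

\section{Main Results}

Because $x_{n\pm1}(q^{\pm1/2}t)=x_n(t)$, the substitution \eqref{scale} turns \eqref{pn} into
\begin{equation}\label{sn}
\Bigl(1-\frac{q^n}{t^2}\Bigr)s_n(t)=s_{n+1}(q^{1/2}t)+\frac{c_n}{t^2}\,s_{n-1}(q^{-1/2}t),\qquad n\ge0.
\end{equation}
The following is the main theorem of Ismail and Li, together with the value of the limit \cite[Theorem~2.1 and Corollary~2.2]{IL}. We write $c_n$ and $d_n$ for their $c(q,n)$ and $d(q,n)$.

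\begin{thm}\label{thm1}
Let $c_n$ be complex numbers with $c_n\to1$, and let $s_n(t)$ satisfy \eqref{sn} with $s_{-1}=0$ and $s_0=1$. Then
\[
\lim_{n\to\infty}s_n(t)=A_q(1/t^2)
\]
locally uniformly in $\Cz$.
\end{thm}

Other rates of exponential growth are covered by taking $q^\gamma$ as the base.

\begin{cor}
Let $\gamma>0$ and $c_n\to1$. If $p_{-1}=0$, $p_0=1$ and
$2xp_n(x)=p_{n+1}(x)+q^{-\gamma n}c_np_{n-1}(x)$, then
\[
\lim_{n\to\infty}q^{\gamma n^2/2}t^{-n}\,
p_n\Bigl(\frac{q^{-\gamma n/2}t-q^{\gamma n/2}/t}{2}\Bigr)=A_{q^\gamma}(1/t^2)
\]
locally uniformly in $\Cz$.
\end{cor}

The second class in \cite{IL} is defined, after scaling, by
\begin{equation}\label{Sn}
S_n(t)=(1-q^{n+1})S_{n+1}(q^2t)+\frac{(1+q)c_n}{qt}\,S_n(t)+\frac{qd_n}{t^2}\,S_{n-1}(q^{-2}t).
\end{equation}
The rescaled $q$-Laguerre polynomials $q^{n^2}(-t)^{-n}L_n^{(\alpha)}(q^{-2n-\alpha}t;q)$ satisfy \eqref{Sn} with
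\[
c_n=1-\frac{(1+q^\alpha)q^{n+1}}{1+q},\qquad d_n=1-q^{n+\alpha}.
\]
Replacing $q^\alpha$ by $0$ in these coefficients gives the Stieltjes--Wigert case.

\begin{thm}\label{thm2}
Let $c_n$ and $d_n$ be complex numbers tending to $1$. Let $S_0$ and $S_1$ be polynomials in $1/t$ with $S_0(\infty)=1$ and $S_1(\infty)=1/(1-q)$, and let \eqref{Sn} hold for $n\ge1$. Then
\[
\lim_{n\to\infty}S_n(t)=\frac{A_q(1/t)}{(q;q)_\infty}
\]
locally uniformly in $\Cz$.
\end{thm}

Theorem~2.3 of \cite{IL} is the case $S_0=1$, $S_1(t)=[1-q(1+q)c_1/t]/(1-q)$. (The formula for $S_1$ is printed there with an unmatched bracket. We have read it in accordance with the normalization $S_n(\infty)=1/(q;q)_n$ stated in that paper.)

\section{Proof of Theorem~\ref{thm1}}

All the analysis needed for both theorems is in the following lemma.

\begin{lem}\label{lem}
Let $0<\theta<1$, $R>0$ and $D=\{u\in\mathbb C:|u|\le R\}$. Let $a_n,b_n,a,b$ be polynomials with $a_n\to a$ and $b_n\to b$ uniformly on $D$. Suppose that the entire functions $F,P_0,P_1,\dots$ all equal $1$ at the origin and satisfy
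\begin{align}
P_{n+1}(u)&=(1+ua_n(u))P_n(\theta u)+ub_n(u)P_{n-1}(\theta^2u),\qquad n\ge1,\label{P}\\
F(u)&=(1+ua(u))F(\theta u)+ub(u)F(\theta^2u).\label{F}
\end{align}
Then $P_n\to F$ uniformly on $D$.
\end{lem}

\begin{proof}
Write $P_n(u)-F(u)=uE_n(u)$, where $E_n$ is entire. Subtract \eqref{F} from \eqref{P} and divide by $u$. For $n\ge1$ this gives
\begin{equation}\label{E}
E_{n+1}(u)=\theta(1+ua_n(u))E_n(\theta u)+\theta^2ub_n(u)E_{n-1}(\theta^2u)+r_n(u),
\end{equation}
where
\[
r_n(u)=(a_n(u)-a(u))F(\theta u)+(b_n(u)-b(u))F(\theta^2u).
\]
By hypothesis, $\delta_n:=\max_D|r_n|\to0$. Put $\ve_0=\max_D|E_0|$, $\delta_0=\max_D|E_1|$, and
\begin{equation}\label{eps}
\ve_{n+1}=\theta\ve_n+\delta_n,\qquad n\ge0.
\end{equation}
For $n\ge N$ we have $\ve_n\le\theta^{n-N}\ve_N+(1-\theta)^{-1}\sup_{j\ge N}\delta_j$, and hence $\ve_n\to0$.

Choose $C$ such that $|a_n|+|b_n|\le C$ on $D$ for all $n$, and let $\lambda=C/(1-\theta)$. It suffices to prove that
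\begin{equation}\label{key}
|E_n(u)|\le\ve_ne^{\lambda|u|},\qquad u\in D.
\end{equation}
This holds for $n=0,1$ by the choice of $\ve_0$ and $\delta_0$. Assume it for $n-1$ and $n$. Since $\theta\ve_{n-1}\le\ve_n$ and $1+C|u|\le e^{C|u|}=e^{(1-\theta)\lambda|u|}$, equation \eqref{E} yields
\[
|E_{n+1}(u)|\le\theta\ve_n(1+C|u|)e^{\theta\lambda|u|}+\delta_n
\le(\theta\ve_n+\delta_n)e^{\lambda|u|}=\ve_{n+1}e^{\lambda|u|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Replace $t$ by $q^{-1/2}t$ in \eqref{sn}. We find that $s_n(t)=P_n(1/t^2)$, where $P_{-1}=0$, $P_0=1$ and
\[
P_{n+1}(u)=(1-q^{n+1}u)P_n(qu)-qc_nuP_{n-1}(q^2u).
\]
Thus each $P_n$, $n\ge0$, is a polynomial with $P_n(0)=1$. By \eqref{Aq}, Lemma~\ref{lem} applies for every $R$, with
\[
\theta=q,\qquad F=A_q,\qquad a_n=-q^{n+1}\to0,\qquad b_n=-qc_n\to-q.
\]
Hence $s_n(t)\to A_q(1/t^2)$ uniformly for $R^{-1/2}\le|t|\le\infty$, for every $R>0$.
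\end{proof}

\section{Proof of Theorem~\ref{thm2}}

The recurrence \eqref{Sn} moves in steps of $q^2$, so we first put \eqref{Aq} in that form.

\subsection{The Functional Equation}

Let $y_j=A_q(q^ju)$. Equation \eqref{Aq} at the points $u$, $qu$ and $q^2u$ reads
\[
y_0=y_1-quy_2,\qquad y_1=y_2-q^2uy_3,\qquad y_3=y_2+q^3uy_4.
\]
Eliminating $y_1$ and $y_3$, we get
\begin{equation}\label{Aq2}
A_q(u)=\bigl(1-q(1+q)u\bigr)A_q(q^2u)-q^5u^2A_q(q^4u).
\end{equation}
An equivalent identity is derived by generating functions in \cite[Proposition~4.1]{IL}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $P_n(u)=(q;q)_nS_n(1/u)$. Replace $t$ by $q^{-2}t$ in \eqref{Sn} and multiply by $(q;q)_n$. For $n\ge1$ the result is
\[
P_{n+1}(u)=\bigl(1-q(1+q)c_nu\bigr)P_n(q^2u)-q^5(1-q^n)d_nu^2P_{n-1}(q^4u).
\]
Since $P_0$ and $P_1$ are polynomials equal to $1$ at the origin, so is every $P_n$. By \eqref{Aq2}, Lemma~\ref{lem} applies for every $R$, with $\theta=q^2$, $F=A_q$ and
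\[
a_n=-q(1+q)c_n\to-q(1+q),\qquad b_n(u)=-q^5(1-q^n)d_nu\to-q^5u.
\]
Hence $(q;q)_nS_n(t)\to A_q(1/t)$ uniformly for $1/R\le|t|\le\infty$. The theorem follows because $(q;q)_n\to(q;q)_\infty>0$.
\end{proof}

\section{Error Terms}

In \cite[Section~5]{IL} the terms beyond the leading one are studied under the assumption that an asymptotic expansion exists. The inequality \eqref{key} gives error bounds with no further hypothesis.

\begin{prop}\label{err}
Let $\rho>0$. In the settings of Theorems~\ref{thm1} and~\ref{thm2}, respectively, there is a constant $B$ such that, for all $n\ge1$ and $|t|\ge\rho$,
\begin{equation}\label{err1}
|s_n(t)-A_q(1/t^2)|\le\frac{B}{|t|^2}\Bigl(nq^n+\sum_{j=1}^{n-1}q^{n-j}|c_j-1|\Bigr)
\end{equation}
and
\[
|(q;q)_nS_n(t)-A_q(1/t)|\le\frac{B}{|t|}\Bigl(q^n+\sum_{j=1}^{n-1}q^{2(n-j)}\bigl(|c_j-1|+|d_j-1|\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
By \eqref{eps} and \eqref{key},
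\[
|P_n(u)-A_q(u)|\le|u|\,e^{\lambda R}\Bigl(\theta^{n-1}\ve_1+\sum_{j=1}^{n-1}\theta^{n-1-j}\delta_j\Bigr),\qquad |u|\le R.
\]
In the first case $\theta=q$ and $\delta_j=O(q^j+|c_j-1|)$. In the second, $\theta=q^2$ and $\delta_j=O(q^j+|c_j-1|+|d_j-1|)$. The terms $q^j$ contribute $O(nq^n)$ to the sum in the first case and $O(q^n)$ in the second.
\end{proof}

The order of \eqref{err1} cannot be improved in general. In the setting of Theorem~\ref{thm1} we have $E_1(0)=q^2/(1-q)$, and \eqref{E} at $u=0$ becomes $E_{n+1}(0)=qE_n(0)-q^{n+1}-q(c_n-1)$. Therefore
\[
\lim_{t\to\infty}t^2\bigl(s_n(t)-A_q(1/t^2)\bigr)=E_n(0)
=\frac{q^n}{1-q}-nq^n-\sum_{j=1}^{n-1}q^{n-j}(c_j-1).
\]
If all $c_j\ge1$, then $|E_n(0)|$ is asymptotic to the expression in parentheses in \eqref{err1}. For the $q^{-1}$-Hermite polynomials $c_j-1=-q^j$, and the terms of order $nq^n$ in $E_n(0)$ cancel. This agrees with the exceptional behavior of that case noted in \cite[Section~5]{IL}.

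\end{document}
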